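\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Q}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Generalized isometric embeddings in optimal dimension]{The Optimal Dimension of Local Generalized Isometric Embeddings of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least dimension in which a vector bundle with a metric connection can be locally embedded so that a covariantly closed form becomes a conservation law. Let the bundle have rank $n\geqslant2$ and the base dimension $m\geqslant3$. For analytic data the answer is $\lceil n(m+1)/2\rceil$, both for non-vanishing $(m-1)$-forms and for injective $1$-forms. This contains the Cartan--Janet theorem for $m\geqslant 3$, and for large $n$ it halves the codimension found by Kahouadji. For smooth nondegenerate data, one more dimension suffices.
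\end{abstract}

\maketitle

\section{Introduction}

Many field equations say that a vector valued differential form is covariantly closed. Because of the connection term, Stokes' theorem does not turn such an equation into a conserved quantity. H\'elein \cite{Helein} proposed to remove this term by placing the bundle inside a trivial one. Kahouadji \cite{K1,K2} wrote the problem as an exterior differential system and sought the smallest trivial bundle for which it can be solved.

\begin{Q}
Let $\VV$ be a vector bundle of rank $n$ over an $m$-dimensional manifold $\Mm$, with a metric $g$ and a compatible connection $\nabla$. Let $\phi$ be a $\VV$-valued $p$-form with $\dd_\nabla\phi=0$. For which $N$ is there, near a given point $x_0$, a section $\Psi$ of $\operatorname{Hom}(\VV,\RR^N)$ such that
\begin{equation}\label{main}
\Psi^T\Psi=g,\qquad \Psi^T\nabla\Psi=0,\qquad \dd(\Psi\phi)=0\ ?
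\end{equation}
\end{Q}

We call $\Psi$ a \emph{generalized isometric embedding} in $\RR^N$. The three equations say that $\Psi$ is isometric, that it induces the connection $\nabla$, and that $\Psi\phi$ is a conservation law. The second one is not listed in the opening question of \cite{K1}, but it belongs to the system that is solved there. We require it throughout, and our lower bound depends on it.

There are two basic examples. In the first, $\VV=\mathrm T\Mm$ and $\phi$ is the identity. Then $\Psi\phi$ is the differential of an isometric embedding, which exists for analytic metrics when $N=m(m+1)/2$ by the theorem of Janet and Cartan \cite{Janet,Cartan}. In the second, $u:\Mm\to\mathcal N$ is a harmonic map, $\VV=u^*\mathrm T\mathcal N$ and $\phi=*\dd u$. Accordingly, we say that $\phi$ is
\begin{itemize}
\item of \emph{type I} if $p=1$ and $\phi_{x_0}:\mathrm T_{x_0}\Mm\to\VV_{x_0}$ is injective;
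\item of \emph{type II} if $p=m-1$ and $\phi_{x_0}\neq0$. Its \emph{rank} is then the rank of the linear map $\xi\mapsto\xi\wedge\phi_{x_0}$ on $\mathrm T^*_{x_0}\Mm$.
\end{itemize}
In type I with $n>m$, one prescribes the metric of a submanifold together with $n-m$ components of its second fundamental form and the connection of the corresponding normal subbundle.

For analytic data of type II, Kahouadji \cite{K1} obtained the codimension $N-n=(m-1)(n-1)$. This is the best bound known to us, and it is described there as minimal. We show that it is not minimal when $m,n\geqslant3$, and we find the exact value. Throughout the paper,
\[
m\geqslant3,\qquad n\geqslant2,\qquad N_0=\Big\lceil\frac{n(m+1)}2\Big\rceil .
\]

\begin{Thm}\label{T1}
If the data are real analytic and $\phi$ is of type I or II, there is an analytic generalized isometric embedding in $\RR^{N_0}$ near $x_0$.
\end{Thm}

No assumption is made on the curvature. The dimension cannot be lowered.

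\begin{Thm}\label{T2}
Let $\phi$ be a smooth $\VV$-valued form of type I, or of type II and rank at least $2$. There is a pair $(g,\nabla)$ with $\nabla g=0$ and $\dd_\nabla\phi=0$ that has no smooth generalized isometric embedding near $x_0$ in any $\RR^N$ with $N<N_0$. The pair can be taken analytic if $\phi$ is analytic.
\end{Thm}

The proof shows that almost every jet of a pair, of sufficiently high order, has this property. Analyticity can be dropped at the price of one dimension.

\begin{Thm}\label{T3}
If the data are $C^\infty$ and $\phi$ is of type I, or of type II and rank at least $3$, there is a $C^\infty$ generalized isometric embedding in $\RR^{N_0+1}$ near $x_0$.
\end{Thm}

For $\phi=0$, problem (\ref{main}) is that of universal connections \cite{NR,Schlafly,Gromov}. In the classical case $\VV=\mathrm T\Mm$, smooth embeddings in the Janet dimension itself are the subject of the recent preprints \cite{Long,Wang}, and they can fail to exist for surfaces \cite{OpenAI}. We claim no novelty for Theorem \ref{T3} in that case. We do not decide whether its extra dimension is ever needed for $m\geqslant3$, and we do not treat the degrees $2\leqslant p\leqslant m-2$.

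The strategy is as follows. For Theorem \ref{T1} we use the differential system of \cite{K1}. As in \cite{K1} and in the classical case \cite{BCGGG}, everything reduces to finding a sufficiently nondegenerate solution of the Gauss equation with zero curvature. In those works, nondegeneracy comes from the linear independence of many coefficients of the second fundamental form. In the optimal codimension there is in general no room for that. The key step, Lemma \ref{Lskew}, replaces independence by a block construction governed by commutators. Commutators play a similar role in Strassen's work on tensor rank \cite{Strassen}. Theorem \ref{T2} is a count of jets of the classical kind. For Theorem \ref{T3} we add rapid oscillations in the extra dimension, following Nash \cite{Nash}, and adjust their amplitudes by an iteration due to K\"all\'en \cite{Kallen}. The algebra behind Theorem \ref{T1} removes the oscillating errors.

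\section{Generalities}

\subsection{Cartan--K\"ahler theory}
We use Cartan's test and the Cartan--K\"ahler theorem in the following form \cite[Chapter III]{BCGGG}.

\begin{Thm}\label{CK}
Let $\mathcal I$ be an analytic differential ideal containing no nonzero functions, and let $F_0\subset\dots\subset F_m$ be a flag of integral elements with $\dim F_k=k$. Let $C_k$ be the codimension of the polar space of $F_k$. Suppose that the $m$-dimensional integral elements near $F_m$ form a submanifold of the Grassmann bundle of codimension at most $C_0+\dots+C_{m-1}$. Then $F_m$ is tangent to an analytic integral manifold.
\end{Thm}

The codimension is in fact equal to this sum, by Cartan's inequality.

\subsection{The tableau and the generalized Gauss map}
Let $\phi$ be of type I or II. Put $T=\mathrm T_{x_0}\Mm$, $V=\VV_{x_0}$ and $d=m-1$. Latin indices $i,j$ refer to $V$ and Greek indices to $T$. Define
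\[
A=\{\alpha\in V^*\otimes T^*:\alpha_j\wedge\phi^j=0\},\qquad
\Kk=\{R\in\wedge^2V^*\otimes\wedge^2T^*:R_{ij}\wedge\phi^j=0\}.
\]
The curvature of $\nabla$ lies in $\Kk$, because $\dd_\nabla^2\phi=0$. We view $H\in A^\kappa$ as a family of vectors $H_{i\lambda}\in\RR^\kappa$. The generalized Gauss map $\Gg:A^\kappa\to\Kk$ is
\[
\Gg(H)_{ij;\lambda\mu}=\langle H_{i\lambda},H_{j\mu}\rangle-\langle H_{i\mu},H_{j\lambda}\rangle .
\]
For a subspace $T'\subset T$, set
\begin{align*}
S(T')&=\{z\in V^*:z_j\phi^j=0\text{ on }T'\},\\
Y(T')&=\{\Gamma\in\wedge^2V^*\otimes T'^*:\Gamma_{ij}\wedge\phi^j=0\text{ on }T'\}.
\end{align*}
Each $H\in A^\kappa$ defines a linear map
\[
\sigma_H(T'):S(T')^\kappa\longrightarrow Y(T'),\qquad
X\longmapsto\big(\langle X_i,H_{j\lambda}\rangle-\langle X_j,H_{i\lambda}\rangle\big)\big|_{T'} .
\]

None of this involves the metric of $V$. We may therefore choose bases $(e_\lambda)$ of $T$ and $(E_i)$ of $V$ with $\phi(e_\lambda)=E_\lambda$ in type I, and $\phi(e_1,\dots,e_d)=E_1$ in type II. Write $T_k=\operatorname{span}(e_1,\dots,e_k)$, $S_k=S(T_k)$ and $Y_k=Y(T_k)$.

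In type I, $A$ is defined by $\alpha_{\mu\lambda}=\alpha_{\lambda\mu}$, and $S_k$ by $z_1=\dots=z_k=0$. The space $Y_k$ is defined by $\Gamma_{i\mu\lambda}=\Gamma_{i\lambda\mu}$ for $\lambda,\mu\leqslant k$. This forces $\Gamma_{\nu\mu\lambda}=0$ for $\nu,\mu,\lambda\leqslant k$.

In type II, $A$ is defined by one equation, which can be solved for $\alpha_{1m}$. We have $S_k=V^*$ for $k<d$, $S_d=\{z_1=0\}$, and $Y_k=\wedge^2V^*\otimes T_k^*$ for $k\leqslant d$.

We put $r=\dim S_d$. Thus $r=n-d$ in type I and $r=n-1$ in type II.

\begin{Lem}\label{Lfacts}
Let $0\leqslant k\leqslant d$.
\begin{enumerate}
\item[(a)] If $R\in\Kk$ vanishes on $T_k$, then $R(e_{k+1},\cdot)|_{T_k}\in Y_k$. Hence $\dim\Kk\leqslant\sum_{k=0}^d\dim Y_k$.
\item[(b)] For each $z\in S_k$ there is $\alpha\in A$ with $\alpha|_{T_k}=0$ and $\alpha(e_{k+1})=z$. Moreover $\operatorname{codim}A=\sum_{k=0}^d(n-\dim S_k)$.
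\item[(c)] In type I, and in type II with rank at least $2$, the map $\Gamma\mapsto\Gamma_{ij}\wedge\phi^j$ from $\wedge^2V^*\otimes T^*$ to $V^*\otimes\wedge^{p+1}T^*$ is onto.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), contract $R_{ij}\wedge\phi^j=0$ with $e_{k+1}$ and restrict to $T_k$. Part (b) is read off from the descriptions above. In type I, part (c) is the Levi-Civita lemma for $i\leqslant m$, and is clear for $i>m$. In type II, a vector $v\in V$ that annihilates the image satisfies $v\wedge(\xi\wedge\phi)=0$ for all $\xi$, so it is zero.
\end{proof}

\begin{Def}
An element $H\in A^\kappa$ is \emph{regular} if $\sigma_H(T_k)$ is onto for $1\leqslant k\leqslant d$.
\end{Def}

\section{Construction of Conservation Laws}

From now on $\kappa=N_0-n=\lceil nd/2\rceil$. Theorem \ref{T1} rests on the next lemma, whose proof is postponed to Section \ref{Sproof}.

\begin{Lem}\label{Lkey}
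Every $R\in\Kk$ equals $\Gg(H)$ for some regular $H\in A^\kappa$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta^i_j$ and $\Omega^i_j$ be the connection and curvature forms of $\nabla$ in an analytic orthonormal frame. Let $\omega$ be the Maurer--Cartan form of $SO(N_0)$, and let $a,b$ run from $n+1$ to $N_0$. On $\Mm\times SO(N_0)$, consider the ideal $\mathcal I$ generated by
\[
\omega^i_j-\eta^i_j,\qquad \sum_a\omega^a_i\wedge\omega^a_j-\Omega^i_j,\qquad \omega^a_i\wedge\phi^i .
\]
The structure equations and $\dd_\nabla\phi=0$ show that $\mathcal I$ is closed under $\dd$. If the graph of a map $\Mm\to SO(N_0)$ is an integral manifold, the first $n$ columns of that map solve (\ref{main}).

An $m$-plane that projects onto $\mathrm T_x\Mm$ is integral exactly when, on it, $\omega^i_j=\eta^i_j$ and $H=(\omega^a_i)$ satisfies $H\in A_x^\kappa$ and $\Gg(H)=\Omega_x$. By Lemma \ref{Lkey} there is such a plane $F_m$ over $x_0$ with $H$ regular. The spaces $A_x$ and $\Kk_x$ have constant dimension near $x_0$, and $\Gg$ is a submersion at $H$ by Section \ref{Ssub} below. So the integral elements near $F_m$ form a manifold of codimension
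\begin{equation}\label{codim}
m\binom n2+\kappa\operatorname{codim}A+\dim\Kk .
\end{equation}

Let $F_k\subset F_m$ lie over $T_k$. Take a vector $v$ tangent to $SO(N_0)$ and put $X=(\omega^a_i(v))$. If $v$ is in the polar space of $F_k$, then
\[
\omega^i_j(v)=0,\qquad X\in S_k^\kappa,\qquad \sigma_H(T_k)X=0 .
\]
Since $H$ is regular, $C_k\geqslant\binom n2+\kappa(n-\dim S_k)+\dim Y_k$. By Lemma \ref{Lfacts}, the sum $C_0+\dots+C_d$ is at least (\ref{codim}). Theorem \ref{CK} gives the embedding. Its second fundamental form at $x_0$ is $H$.
\end{proof}

\subsection{Proof of Lemma \ref{Lkey}}\label{Sproof}

\subsubsection{The Gauss map is a submersion at regular points}\label{Ssub}
Let $H$ be regular, and let $R\in\Kk$ vanish on $T_k$, where $1\leqslant k\leqslant d$. By Lemma \ref{Lfacts}(a), we have $R(e_{k+1},\cdot)|_{T_k}=\sigma_H(T_k)X$ for some $X$. By Lemma \ref{Lfacts}(b), there is $\dot H\in A^\kappa$ that vanishes on $T_k$ and has $\dot H(e_{k+1})=X$. Then $R-\dd\Gg_H(\dot H)$ vanishes on $T_{k+1}$. Every $R$ vanishes on $T_1$, so $\dd\Gg_H$ is onto by induction.

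Regularity is an open condition, it is invariant under scaling, and $\Gg(cH)=c^2\Gg(H)$. It is therefore enough to find one regular $H$ with $\Gg(H)=0$.

\subsubsection{A skew-symmetric linear system}
The following system has as many unknowns as equations when $dt$ is even.

\begin{Lem}\label{Lskew}
Let $d\geqslant2$, $t\geqslant0$ and $c=\lceil dt/2\rceil$. There are real $d\times c$ matrices $K_0,\dots,K_t$ such that
\begin{enumerate}
\item[(i)] $K_iK_j^T$ is symmetric for all $i,j\geqslant1$;
\item[(ii)] for all $f_{ij}\in\RR^d$, the system $K_jx_i-K_ix_j=f_{ij}$ $(0\leqslant i<j\leqslant t)$ has a solution $x_0,\dots,x_t\in\RR^c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $q=\lfloor t/2\rfloor$, and fix a subspace $L\subset\RR^d$ of dimension $\lceil d/2\rceil$. Choose $d\times d$ matrices $D_0,\dots,D_q$, each with distinct real eigenvalues, such that
\[
\det[D_a,D_b]\neq0\quad(a\neq b),\qquad L+D_bL=\RR^d .
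\]
This is possible because the eigenvalue condition defines a nonempty open set, and each displayed condition holds off a proper algebraic subset. For the first one, note that a diagonal matrix with distinct entries and a cyclic permutation matrix have an invertible commutator. Write $D_b=P_b\Delta_bP_b^{-1}$ with $\Delta_b$ diagonal.

Arrange the indices $1,\dots,t$ in pairs $(b',b'')$ for $1\leqslant b\leqslant q$. If $t$ is odd, one index $*$ is left over. If $t$ is even, omit everything that involves $*$. Split $\RR^c$ orthogonally into $q$ copies of $\RR^d$ and one copy of $L$, with projections $\pi_b$ and $\pi_*$. Put
\[
K_{b'}=P_b\pi_b,\qquad K_{b''}=D_bP_b\pi_b,\qquad K_*=\pi_*,\qquad
K_0=D_0\Big(\sum_bP_b\pi_b+\pi_*\Big).
\]
Products $K_iK_j^T$ from different blocks vanish, and $K_{b'}K_{b''}^T=P_b\Delta_bP_b^T$. This proves (i).

For (ii), take as unknowns $x_i^b=P_b\pi_bx_i\in\RR^d$ and $x_i^*=\pi_*x_i\in L$. The four equations that link two different pairs $a$ and $b$ have left sides
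\[
x_{a'}^b-x_{b'}^a,\qquad D_bx_{a'}^b-x_{b''}^a,\qquad x_{a''}^b-D_ax_{b'}^a,\qquad D_bx_{a''}^b-D_ax_{b''}^a .
\]
Eliminating three unknowns leaves an equation for $[D_b,D_a]x_{a'}^b$, so they can be solved. The two equations that link $b$ and $*$ have left sides $x_{b'}^*-x_*^b$ and $x_{b''}^*-D_bx_*^b$. They can be solved because $L+D_bL=\RR^d$. All these groups involve disjoint sets of unknowns, and we solve them first.

Up to terms that are now known, the three equations among $b'$, $b''$ and $0$ have left sides
\[
D_bx_{b'}^b-x_{b''}^b,\qquad D_0x_{b'}^b-x_0^b,\qquad D_0x_{b''}^b-D_bx_0^b .
\]
They reduce to an equation for $[D_0,D_b]x_{b'}^b$. The last equation links $*$ and $0$ and prescribes $D_0x_*^*-x_0^*$. It can be solved because $L+D_0L=\RR^d$.
\end{proof}

We need one consequence of (ii). Put $\gamma(K)_{ij}=K_iK_j^T-K_jK_i^T\in\wedge^2\RR^d$. Then
\begin{equation}\label{subK}
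K\longmapsto(\gamma(K)_{ij})_{i<j}\ \text{ is a submersion wherever (ii) holds.}
\end{equation}
Indeed, add $x_i^T$ to row $k+1$ of each $K_i$. The entries $(\lambda,\mu)$ of $\gamma_{ij}$ with $\lambda,\mu\leqslant k$ do not change, and the entry $(k+1,\mu)$ changes by $(K_jx_i-K_ix_j)_\mu$. The induction of Section \ref{Ssub} applies.

\subsubsection{A regular zero of the Gauss map}
Let $\ell=3$ in type I and $\ell=2$ in type II. Let $J$ be the space of homogeneous polynomials of degree $\ell-1$ in $y_1,\dots,y_d$, with the $L^2$ product of the standard Gaussian measure. Put $t=r-1$ and $c=\lceil dt/2\rceil$. Then
\[
\dim J+c=
\begin{cases}
\frac{d(d+1)}2+\big\lceil\frac{d(n-d-1)}2\big\rceil&\text{in type I},\\[1mm]
d+\big\lceil\frac{d(n-2)}2\big\rceil&\text{in type II}.
\end{cases}
\]
Both numbers equal $\kappa$, so we identify $\RR^\kappa$ with $J\oplus\RR^c$.

Label the first $n-r$ basis vectors of $V$ by the monomials $\tau$ of degree $\ell-2$. These are $y_1,\dots,y_d$ in type I, and $1$ in type II. Relabel the other basis vectors by $i=0,\dots,t$. Given homogeneous harmonic polynomials $P_0,\dots,P_t$ of degree $\ell$ and $d\times c$ matrices $K_i$, define $H$ on $T_d$ by
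\[
H_{\tau\lambda}=(\tau y_\lambda,\,0),\qquad H_{i\lambda}=(\partial_\lambda P_i,\,K_i^Te_\lambda)\qquad(\lambda\leqslant d).
\]
Clearly $\Gg(H)_{\tau\tau'}=0$ on $T_d$. Since $\partial_\mu P_i$ has mean zero, Gaussian integration by parts gives $\langle\tau y_\lambda,\partial_\mu P_i\rangle=\langle\tau,\partial_\lambda\partial_\mu P_i\rangle$. Hence $\Gg(H)_{\tau i}=0$ on $T_d$. The remaining components are
\[
\Gg(H)_{ij}=\beta(P_i,P_j)+\gamma(K)_{ij},\qquad
\beta(Q,P)_{\lambda\mu}=\langle Q,(y_\lambda\partial_\mu-y_\mu\partial_\lambda)P\rangle .
\]

There is a harmonic $P$ of degree $\ell$ that is killed by no nonzero infinitesimal rotation. For $\ell=2$, take a traceless quadratic form with distinct eigenvalues. For $\ell=3$, split the variables into pairs and at most one triple, and take a linear combination of the cubics $\re(y+\mathrm iy')^3$ and $yy'y''$. For generic coefficients, the groups of variables span the eigenspaces of the matrix $\langle\partial_\lambda P,\partial_\mu P\rangle$. An infinitesimal symmetry of $P$ must then preserve each summand. It vanishes, because each summand has a finite orthogonal symmetry group.

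Rotations preserve harmonicity. So for this $P$, the map $Q\mapsto\beta(Q,P)$ sends the harmonic polynomials of degree $\ell$ onto $\wedge^2\RR^d$. Take $K$ from Lemma \ref{Lskew}, and choose harmonic $Q_i$ with $\beta(Q_i,P)=-\gamma(K)_{i0}$ for $i\geqslant1$. Put $P_0=P/\varepsilon$ and $P_i=\varepsilon Q_i$. On $T_d$ we get
\[
\Gg(H)_{i0}=0,\qquad \Gg(H)_{ij}=\varepsilon^2\beta(Q_i,Q_j)\qquad(i,j\geqslant1).
\]
For small $\varepsilon$, by (\ref{subK}), a small change of $K$ cancels this error and preserves (ii). Thus $\Gg(H)=0$ on $T_d$.

We now check regularity, which depends only on $H|_{T_d}$. Let $\Gamma\in Y_d$. The equations $\langle X_i,H_{\tau\lambda}\rangle=\Gamma_{i\tau\lambda}$ determine the $J$-components of the $X_i$. The other equations of $\sigma_H(T_d)X=\Gamma$ form the system (ii) for the $\RR^c$-components. So $\sigma_H(T_d)$ is onto.

In type II, the case $k<d$ follows by restriction. In type I, return to the original indices and let $\Gamma\in Y_k$. The vectors $H_{\mu\lambda}$ with $\mu\leqslant\lambda\leqslant d$ are independent. For $k<i\leqslant d$ we can therefore choose $X_i$ with
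\[
\langle X_i,H_{\mu\lambda}\rangle=\Gamma_{i\mu\lambda},\qquad
\langle X_i,H_{j\lambda}\rangle=\tfrac12\Gamma_{ij\lambda}\qquad(\lambda,\mu\leqslant k<j\leqslant d).
\]
After subtracting their contribution, we may assume that $\Gamma_{ij\lambda}=0$ for $i,j\leqslant d$. Such a $\Gamma$ is the restriction of an element of $Y_d$, so it lies in the image of $\sigma_H(T_k)$.

Finally, extend $H$ to an element of $A^\kappa$. In type I this requires only $H_{\lambda m}=H_{m\lambda}$, and in type II it determines $H_{1m}$. By Lemma \ref{Lfacts}(a), $\Gg(H)(e_m,\cdot)|_{T_d}\in Y_d$. Adding $X\in S_d^\kappa$ to $H(e_m)$ keeps $H$ in $A^\kappa$ and changes this element by exactly $\sigma_H(T_d)X$. A suitable $X$ gives $\Gg(H)=0$. Lemma \ref{Lkey} is proved.\qed

\subsection{Proof of Theorem \ref{T2}}
Trivialize $\VV$, write $\nabla=\dd+\eta$, and put $\Gamma=g\eta$. The conditions on the pair are
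\[
\Gamma+\Gamma^T=\dd g,\qquad \Gamma\wedge\phi=-g\,\dd\phi .
\]
Let $\pi$ be the orthogonal projection, in the trivialization, onto the bundle $Y=Y(\mathrm T\Mm)$. By Lemma \ref{Lfacts}(c), the pairs correspond bijectively to the sections $(g,\pi\Gamma)$ of $\Ee=S^2\VV^*\oplus Y$ with $g$ positive definite. In both types,
\[
\operatorname{rank}\Ee=\binom{n+1}2+m\binom n2-n\binom m{p+1}=r\,\frac{n(m+1)}2 .
\]

If $\Psi$ solves (\ref{main}), this section is $(\Psi^T\Psi,\pi(\Psi^T\dd\Psi))$. Its $k$-jet at $x_0$ is a polynomial function of the $(k+1)$-jets of the $N$ rows of $\Psi$. Each row $z$ satisfies $\dd(z_j\phi^j)=0$, an equation that does not involve $(g,\nabla)$.

Choose coordinates centered at $x_0$ with $\dd x^m\wedge\phi\neq0$. The restriction of $z_j\phi^j$ to the hyperplanes $x^m=\mathrm{const}$ consists of $n-r$ independent components of $z$. The equation expresses their $x^m$-derivatives through tangential derivatives. So the jet of $z$ is determined by the jets of the other $r$ components and by the jet of $z|_{x^m=0}$.

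The possible $(k+1)$-jets of $\Psi$ thus lie in a vector space of dimension at most $Nr\,k^m/m!+O(k^{m-1})$. If $N<n(m+1)/2$ and $k$ is large, this is less than the dimension of the space of $k$-jets of sections of $\Ee$. The jets that come from embeddings then form a null set. Any polynomial section with $g(x_0)>0$ whose jet is outside this set gives the required pair.\qed

\section{Conservation laws for smooth data}

In this section we prove Theorem \ref{T3}.

\subsection{The flat model}
Choose coordinates centered at $x_0$ and an orthonormal frame, so that $g=I$ and $\nabla=\dd+\eta$. In type II we arrange, by straightening a vector field, that $\phi^1=c(x)\,\dd x^1\wedge\dots\wedge\dd x^{m-1}$ with $c\neq0$.

For small $\rho\geqslant0$, replace the coefficients $\phi(x)$ and $\eta(x)$ by $\phi(\rho x)$ and $\rho\eta(\rho x)$. For $\rho>0$ this is the original problem after a dilation. For $\rho=0$ the data are constant and flat. All constants below are uniform in $\rho$.

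Call $\Psi$ \emph{admissible} if $\nabla\Psi\wedge\phi=0$, that is, if $\dd(\Psi\phi)=0$. With $\pi$ and $\Ee$ as above, put
\[
\Qq(\Psi)=\big(\Psi^T\Psi,\ \pi(\Psi^T\nabla\Psi)\big).
\]
We trivialize $Y$ smoothly in $(\rho,x)$, and regard $\Ee$ as a fixed vector space. It suffices to find an admissible $\Psi$ with $\Qq(\Psi)=(I,0)$ for one $\rho>0$. Indeed, $\Psi^T\nabla\Psi$ is then skew and lies in $V^*\otimes A$. Hence it lies in $Y$, and so it vanishes.

The proof of Theorem \ref{T1} gives a solution $\Psi_0$ for $\rho=0$ whose second fundamental form $H$ at the origin is regular. We append a zero row to $\Psi_0$, so that it has $N=N_0+1$ rows.

Write $S(\xi)=S(\ker\xi)$, so that $S(\xi)=\{z:z\otimes\xi\in A\}$. Call $\xi$ \emph{noncharacteristic} if $\xi\wedge\phi\neq0$ and $\sigma_H(\ker\xi)$ is onto. The spaces $S(\xi)$ and $Y(\ker\xi)$ form analytic vector bundles over the connected set $\{\xi\wedge\phi\neq0\}$. Since $H$ is regular, the noncharacteristic covectors form an open dense cone.

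For $y\in S(\xi)\otimes\mathbb C$, put
\[
q(\xi,y)=\tfrac12\big(\re(\bar y\otimes y),\ \re(\mathrm i\,\bar y\otimes y)\otimes\xi\big)\in\Ee .
\]

\begin{Lem}\label{Lspan}
There are finitely many pairs $(\xi_j,y_j)$ and numbers $c_j>0$ such that the $q(\xi_j,y_j)$ span $\Ee$ and $\sum c_jq(\xi_j,y_j)=(I,0)$. They can be chosen so that all $\xi_j$, and all $\xi_j\pm\xi_l$ with $j\neq l$, are noncharacteristic.
\end{Lem}

\begin{proof}
It is enough to show that $(I,0)$ is interior to the convex cone generated by the $q(\xi,y)$ with $\xi\wedge\phi\neq0$. It is then interior to the cone generated by finitely many of them, and a small perturbation gives the last assertion.

Let $(h^*,\gamma^*)$ be a linear form that is nonnegative on the cone and nonpositive at $(I,0)$. We must show that it is zero. Every real $y\in V^*$ lies in some $S(\xi)$ with $\xi\wedge\phi\neq0$. So $h^*$ is positive semidefinite with nonpositive trace, and $h^*=0$. Replacing $y$ by $\bar y$, we see that $\gamma^*$ kills $(y\wedge y')\otimes\xi$ for all $y,y'\in S(\xi)$.

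In type I, write $V^*=T^*\oplus V'$. Then $S(\xi)=\RR\xi\oplus V'$ and $Y\simeq(V'\otimes S^2T^*)\oplus(\wedge^2V'\otimes T^*)$. These tensors span $Y$, so $\gamma^*=0$.

In type II, choose bases in which $\xi\wedge\phi$ is the vector $F(\xi)=\sum_{\alpha\leqslant s}\xi_\alpha E_\alpha$, where $s\geqslant3$ is the rank. Extend $\gamma^*$ to $\wedge^2V^*\otimes T^*$, and write it as a family of bivectors $\gamma_\alpha\in\wedge^2V$. Our condition reads $(\sum\xi_\alpha\gamma_\alpha)\wedge F(\xi)=0$. For $\alpha>s$ it gives $\gamma_\alpha\wedge E_\beta=0$ for $\beta=1,2,3$, so $\gamma_\alpha=0$. For $\alpha,\beta\leqslant s$ it gives
\[
\gamma_\alpha=v_\alpha\wedge E_\alpha,\qquad (v_\alpha-v_\beta)\wedge E_\alpha\wedge E_\beta=0 .
\]
So the $i$-th component of $v_\alpha$ is the same for all $\alpha\neq i$. Let $v$ be the vector with these components. Then $\sum\xi_\alpha\gamma_\alpha=v\wedge F(\xi)$, and this form vanishes on $Y$ by the definition of $Y$.
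\end{proof}

\subsection{Oscillating solutions of the linearized system}
From now on $\lambda$ is a large number and $\Lambda=\lambda^{1.1}$. We write $f=O(M)$ if $|\partial^\alpha f|\leqslant C_\alpha M\lambda^{|\alpha|}$ for every multi-index $\alpha$. A linear operator is called \emph{small} if it sends $O(M)$ to $O(M\lambda/\Lambda)$. Fix an integer $\ell\geqslant2$, on which the constants may depend. Let $\xi$ be one of the covectors $\xi_j$, $2\xi_j$, $\xi_j\pm\xi_l$ of Lemma \ref{Lspan}.

There are linear differential operators $P_j$ of order at most $j$, with $P_0=\mathrm{id}$, that have the following property. For each section $z$ of $S(\xi)\otimes\mathbb C$, the row
\begin{equation}\label{wave}
W=w\,e^{\mathrm i\Lambda\xi\cdot x},\qquad w=\sum_{j=0}^\ell\Lambda^{-j}P_jz,
\end{equation}
satisfies
\begin{equation}\label{defect}
\nabla W\wedge\phi=\Lambda^{-\ell}(\nabla P_\ell z\wedge\phi)\,e^{\mathrm i\Lambda\xi\cdot x}.
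\end{equation}
In type II, solve the scalar equations $\mathrm i\xi\wedge(P_{j+1}z)\phi=-\nabla P_jz\wedge\phi$ one after another. In type I we have $z\phi=a\xi$ for a function $a$. We take $(P_1z)\phi=-\mathrm i\,\dd a$ and $P_j=0$ for $j\geqslant2$, and then $W$ is exactly admissible. We apply (\ref{wave}) to matrices row by row.

Let $\Uu$ be a small compact neighborhood of the \emph{base point} $(0,0,\Psi_0(0),\partial\Psi_0(0))$ in the space of values $(\rho,x,\Psi,\partial\Psi)$. Take an orthonormal basis of $(\operatorname{im}\Psi_0(0))^\perp$ that ends with the last coordinate vector $e_N$. Project it orthogonally to $(\operatorname{im}\Psi)^\perp$. This gives an $N\times(\kappa+1)$ matrix $\nn=\nn(\Psi)$ with $\Psi^T\nn=0$.

Suppose now that the $1$-jet of $\Psi$ lies in $\Uu$ and that $\Psi,\partial\Psi=O(1)$. We do not assume that $\Psi$ is admissible. Let $U=(Z,X)$ consist of $n$ and $\kappa+1$ sections of $S(\xi)\otimes\mathbb C$. Define $W[U]$ by (\ref{wave}) with
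\[
z=\Lambda^{-1}\Psi Z+\nn X .
\]
Write $\dd\Qq_\Psi(W[U])=(h,\gamma)e^{\mathrm i\Lambda\xi\cdot x}$, and put $LU=(\Lambda h,\gamma)$.

\begin{Lem}\label{Lsymbol}
We have $L=L_0+L_1$, where $L_1$ is small and $L_0$ is a matrix that depends smoothly on the point of $\Uu$. At the base point, $L_0$ is onto $\Ee\otimes\mathbb C$, and it kills every $U$ in which only the last row of $X$ is nonzero.
\end{Lem}

\begin{proof}
Since $\Psi^T\nn=0$, every term of $\Psi^TP_j(\nn X)$ contains a derivative of $\nn$. This expression is therefore $O(\lambda^{j-1})$ when $X=O(1)$, and for $j=1$ it contains no derivative of $X$. Modulo small operators, we get
\[
w=\nn X,\qquad \Lambda\Psi^Tw=G:=\Psi^T\Psi Z+\Psi^TP_1(\nn X).
\]
The variation of $\Psi^T\nabla\Psi$ is $\nabla(\Psi^TW)-(\nabla\Psi)^TW+W^T\nabla\Psi$. With $\widetilde H=\nn^T\nabla\Psi$, this gives the first assertion, with
\[
L_0U=\big(G+G^T,\ \pi\Gamma_0(U)\big),\qquad
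\Gamma_0(U)=\mathrm i\,G\otimes\xi+X^T\widetilde H-\widetilde H^TX .
\]

At the base point, $\widetilde H$ is $H$ with a zero row appended. Moreover $\Gamma_0(U)$ lies in the complexification of $V^*\otimes A$. To see this, take $\Psi=\Psi_0$, fix $U$, and let $\Lambda\to\infty$, using (\ref{defect}).

Let $(h,\gamma)$ be given. By Lemma \ref{Lfacts}(c), there is $\Gamma$ in that complexification with $\Gamma+\Gamma^T=\mathrm i\,h\otimes\xi$ and $\pi\Gamma=\gamma$. Its restriction to $\ker\xi$ lies in $Y(\ker\xi)\otimes\mathbb C$. As $\xi$ is noncharacteristic, we can choose $X$ so that $\Gamma-\Gamma_0(0,X)$ vanishes on $\ker\xi$. This difference equals $\mathrm i\,Z\otimes\xi$, where the rows of $Z$ lie in $S(\xi)\otimes\mathbb C$. Then $\Gamma_0(Z,X)=\Gamma$. Taking symmetric parts gives $G+G^T=h$, so $L_0$ is onto.

The last assertion holds because the last column of $\nn(\Psi_0)$ is the constant $e_N$, and the last row of $\Psi_0$ is zero.
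\end{proof}

Shrink $\Uu$ so that $L_0$ has a smooth right inverse $R$ on it. Put $R_\ell=R\sum_{j<\ell}(-L_1R)^j$. Then
\begin{equation}\label{neumann}
LR_\ell=\mathrm{id}-(-L_1R)^\ell ,
\end{equation}
and the last operator sends $O(M)$ to $O(M\lambda^{-\ell/10})$.

\subsection{The iteration}
Extend each $y_j$ to a smooth section of $S(\xi_j)\otimes\mathbb C$. For a real function $a$, let $U_j(a)$ have $ay_j$ as the last row of $X$, and all other rows zero. Using the covector $\xi_j$, define
\[
W_j(a)=\re\,W\big[(\mathrm{id}-R_\ell L)U_j(a)\big].
\]
Its complex amplitude is $a\,\mathbf w_j$ plus a small operator applied to $a$. Here $\mathbf w_j$ is a smooth function on $\Uu$, equal to $e_N\otimes y_j$ at the base point.

Let $(h,\gamma)$ be the part of $\Qq(W_j(a))$ that has no exponential factor. Then
\begin{equation}\label{mean}
(h,\gamma/\Lambda)=a^2q_j+\varrho_j(a,a).
\end{equation}
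The function $q_j$ is smooth on $\Uu$ and equals $q(\xi_j,y_j)$ at the base point. The bilinear operator $\varrho_j$ sends $O(M)\times O(M')$ to $O(MM'\lambda/\Lambda)$. By Lemma \ref{Lspan}, after shrinking $\Uu$, there are smooth positive functions $b_j$, of the point of $\Uu$ and of $f\in\Ee$ near $(I,0)$, such that $\sum b_j(f)^2q_j=f$.

The choice of $\Uu$ does not depend on $\ell$. Fix a small closed cube $B$ centered at $0$ and $\varepsilon>0$ such that the $1$-jet of $\Psi$ lies in $\Uu$ whenever $\rho\leqslant\varepsilon$ and $\|\Psi-\Psi_0\|_1\leqslant2\varepsilon$. Here $\|\cdot\|_j$ is the $C^j$ norm on $B$. We say that a smooth admissible $\Psi$ is a \emph{$(\lambda,k)$-approximation} if
\[
\big\|\Qq(\Psi)-(1-\lambda^{-k})(I,0)\big\|_0\leqslant\lambda^{-k-1},\qquad
\|\Psi\|_{100k}\leqslant\lambda^{95k}.
\]

\begin{Lem}\label{Lstep}
For each integer $k\geqslant20$ there are constants $\lambda(k)$ and $C_{j,k}$ with the following property. Let $\rho\leqslant\varepsilon$ and $\lambda\geqslant\lambda(k)$, and let $\Psi$ be a $(\lambda,k)$-approximation with $\|\Psi-\Psi_0\|_1\leqslant\varepsilon$. Put $\lambda'=\lambda^{1.2}$, and let $k'\in\{k,k+1\}$. Then there is a smooth admissible $\Psi'$ such that
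\begin{gather}
\big\|\Qq(\Psi')-(1-\lambda'^{-k'})(I,0)\big\|_0\leqslant\lambda'^{-k'-1},\label{newerr}\\
\|\Psi'-\Psi\|_j\leqslant C_{j,k}\,\lambda^{-k/2+1.1j}\quad\text{for all }j.\label{incr}
\end{gather}
\end{Lem}

\begin{proof}
Put $\delta=\lambda^{-k}$, $\delta'=\lambda'^{-k'}$, $\ell=40k$ and $e=\Qq(\Psi)-(1-\delta)(I,0)$. We use a standard smoothing operator $f\mapsto f_\flat$ on $B$, which satisfies
\[
\|f_\flat\|_{i+j}\leqslant C\lambda^j\|f\|_i,\qquad \|f-f_\flat\|_i\leqslant C\lambda^{-j}\|f\|_{i+j}.
\]
Then $\Psi_\flat,\partial\Psi_\flat=O(1)$ and $e_\flat=O(\delta/\lambda)$. Since $\|e\|_{100k-1}\leqslant C(1+\|\Psi\|_{100k})$, we also have
\[
\|\Psi-\Psi_\flat\|_1+\|e-e_\flat\|_0\leqslant C\lambda^{1-5k}.
\]
All waves are constructed from $\Psi_\flat$, whose $1$-jet lies in $\Uu$.

\emph{The amplitudes.} Write $(\delta-\delta')(I,0)-e_\flat=\delta(h,\gamma)$, and put $f=(h,\gamma/\Lambda)$. Then $f=(I,0)+O(1/\lambda)$. Define
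\[
a_j^{(0)}=b_j(f),\qquad a_j^{(i+1)}=b_j\Big(f-\sum_l\varrho_l(a_l^{(i)},a_l^{(i)})\Big).
\]
For large $\lambda$ and $i\leqslant\ell$, induction gives $a^{(i)}=O(1)$ and $a^{(i+1)}-a^{(i)}=O((\lambda/\Lambda)^{i+1})$. Set
\[
W=\sum_jW_j\big(\sqrt\delta\,a_j^{(\ell)}\big).
\]
We have $\|W\|_j\leqslant C\sqrt\delta\,\Lambda^j$. By (\ref{neumann}), $\|\dd\Qq_{\Psi_\flat}(W)\|_0\leqslant C\lambda^{-3k}$. By (\ref{mean}),
\[
\Qq(W)=(\delta-\delta')(I,0)-e_\flat+\sum_\xi\re\big(f_\xi e^{\mathrm i\Lambda\xi\cdot x}\big)+O(\lambda^{-3k}),
\]
where $f_\xi=O(\Lambda\delta)$ and $\xi$ runs over the $2\xi_j$ and the $\xi_j\pm\xi_l$ with $j<l$.

\emph{The oscillating error.} Write $f_\xi=(h_\xi,\gamma_\xi)$. Using the covector $\xi$ in each term, put
\[
W'=-\sum_\xi\re\,W\big[R_\ell(\Lambda h_\xi,\gamma_\xi)\big].
\]
Then $\|W'\|_j\leqslant C\delta\Lambda^{2+j}$. By (\ref{neumann}), $\dd\Qq_{\Psi_\flat}(W')$ cancels the oscillating sum, up to an error of size $C\lambda^{-3k}$.

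\emph{Admissibility.} In type I, $W+W'$ is admissible, and we put $W''=0$. In type II, by (\ref{defect}), $\dd((W+W')\phi)$ has $C^j$ norm at most $C\lambda^{-3k}\Lambda^j$. If only the first column $v$ of $W''$ is nonzero, then
\begin{equation}\label{ode}
\dd(W''\phi)=\pm\,\partial_m(cv)\,\dd x^1\wedge\dots\wedge\dd x^m .
\end{equation}
So one integration in $x^m$ gives $W''$ such that $W+W'+W''$ is admissible and $\|W''\|_j\leqslant C\lambda^{-3k}\Lambda^j$.

Let $\Psi'=\Psi+W+W'+W''$. Then (\ref{incr}) holds. Expand the quadratic expression $\Qq(\Psi')$. The largest term that has not been cancelled is $\dd\Qq_W(W')$, and we obtain
\[
\big\|\Qq(\Psi')-(1-\delta')(I,0)\big\|_0\leqslant C\delta^{3/2}\Lambda^3=C\lambda^{-1.5k+3.3}.
\]
For $k\geqslant20$ and large $\lambda$, this is at most $\lambda^{-1.2(k+2)}$. This proves (\ref{newerr}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
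Increase $\lambda(k)$ so that (\ref{incr}) implies
\begin{equation}\label{conv}
\|\Psi'-\Psi\|_{\lfloor k/4\rfloor}\leqslant1/\lambda,\qquad \|\Psi'\|_{100k}\leqslant\lambda'^{95k}.
\end{equation}
The second inequality can be achieved because $110<1.2\times95$.

For small $\rho$ there are admissible maps $\Psi_\rho$ that tend to $\Psi_0$ in $C^\infty(B)$ as $\rho\to0$. In type I, keep the closed form $\Psi\phi$ fixed as $\rho$ varies. In type II, correct $\Psi_0$ by (\ref{ode}).

Let $\lambda_{i+1}=\lambda_i^{1.2}$, with $\lambda_1\geqslant\lambda(20)$ and $\sum1/\lambda_i\leqslant\varepsilon/2$. If we take $\lambda_1$ large and then $\rho>0$ small, the map
\[
\Psi^{(1)}=(1-\lambda_1^{-20})^{1/2}\,\Psi_\rho
\]
is a $(\lambda_1,20)$-approximation with $\|\Psi^{(1)}-\Psi_0\|_1\leqslant\varepsilon/2$.

Apply Lemma \ref{Lstep} repeatedly with $k'=k$. By (\ref{conv}), this produces $(\lambda_i,k)$-approximations $\Psi^{(i)}$ that stay within $\varepsilon$ of $\Psi_0$ in $C^1$. While $k$ is fixed, (\ref{incr}) gives
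\[
\|\Psi^{(i+1)}\|_{100(k+1)}\leqslant C\lambda_i^{110(k+1)},
\]
with $C$ independent of $i$ and of the value of $k'$ in the last step. For large $i$, the right side is at most $\lambda_{i+1}^{95(k+1)}$, and $\lambda_{i+1}\geqslant\lambda(k+1)$. At such a step we take $k'=k+1$, and we continue with the new exponent.

In this way $k$ tends to infinity. By (\ref{conv}), the sequence converges in every $C^j(B)$. Its limit is admissible and satisfies $\Qq(\Psi)=(I,0)$.
\end{proof}

\section{Conservation laws for harmonic maps and energy-momentum tensors}

We conclude with the two applications considered in \cite{K1}.

\begin{Prop}
Let $\Mm$ be a Riemannian manifold of dimension $m\geqslant3$.
\begin{enumerate}
\item[(a)] Let $u$ be a harmonic map from $\Mm$ to a Riemannian manifold of dimension $n\geqslant2$. If the data are analytic, then near any point where $\dd u\neq0$, a generalized isometric embedding turns $*\dd u$ into a closed form with values in $\RR^{N_0}$.
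\item[(b)] Let $\mathsf T$ be a contravariant $2$-tensor with $\nabla_\mu\mathsf T^{\lambda\mu}=0$. If the data are analytic, then near any point where $\mathsf T\neq0$, a generalized isometric embedding turns $\mathsf T$ into a closed $(m-1)$-form with values in $\RR^{m(m+1)/2}$.
\end{enumerate}
For smooth data, both statements hold with one more dimension, near any point where $\dd u$, respectively $\mathsf T$, has rank at least $3$.
\end{Prop}

\begin{proof}
The map $u$ is harmonic exactly when $\phi=*\dd u$ is covariantly closed in the pull-back bundle. For (b), take $\VV=\mathrm T\Mm$ and $\phi^\lambda=\mathsf T^{\lambda\mu}\,e_\mu\lrcorner\operatorname{vol}$. Then $\dd_\nabla\phi=(\nabla_\mu\mathsf T^{\lambda\mu})\,e_\lambda\otimes\operatorname{vol}=0$. In both cases $\phi$ is of type II, and its rank is that of $\dd u$ or of $\mathsf T$. Theorems \ref{T1} and \ref{T3} apply.
\end{proof}

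On a four-dimensional manifold, for example, \cite{K1} obtains the conservation law for $\mathsf T$ in $\RR^{13}$ from analytic data. We obtain it in $\RR^{10}$ from analytic data, and in $\RR^{11}$ from smooth data of rank at least $3$.

\begin{thebibliography}{99}

\bibitem{BCGGG} R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.

\bibitem{Cartan} \'E. Cartan, \emph{Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien}, Ann. Soc. Polon. Math. \textbf{6} (1927), 1--7.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Helein} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Janet} M. Janet, \emph{Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien}, Ann. Soc. Polon. Math. \textbf{5} (1926), 38--43.

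\bibitem{K1} N. Kahouadji, \emph{Construction of local conservation laws by generalized isometric embeddings of vector bundles}, arXiv:0804.2608.

\bibitem{K2} N. Kahouadji, \emph{Energy-momentum's local conservation laws and generalized isometric embeddings of vector bundles}, arXiv:1304.5606.

\bibitem{Kallen} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. \textbf{16} (1978), 29--50.

\bibitem{Long} Z. Long, \emph{Smooth local isometric embeddings in dimension four}, arXiv:2611.10598.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. \textbf{83} (1961), 563--572.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{OpenAI} OpenAI, \emph{A smooth metric with no local isometric immersion into three-space}, preprint, September 2026.

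\bibitem{Schlafly} R. Schlafly, \emph{Universal connections: the local problem}, Pacific J. Math. \textbf{98} (1982), no.~1.

\bibitem{Strassen} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem{Wang} Wang, \emph{Smooth local isometric and conformal embeddings in optimal dimension}, preprint, 2026, as cited in \cite{Long}.

\end{thebibliography}

\end{document}
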